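\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\title{Rank one matrices and the generic Torelli theorem for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of Voisin's generic Torelli theorem for hypersurfaces in $\mathbb{P}^n$ of large degree $d$ dividing $n+1$, and for quartics in $\mathbb{P}^{4m+1}$ with $m$ large. It uses only the first order variation of Hodge structure and gives the explicit bounds $d\geq 28$ and $m\geq 4$. In large degree, the Jacobian ring of a general equation has a subspace of small codimension in degree $d$ whose quadratic relations all hold in the polynomial ring. Unique factorization then recovers the linear forms.
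\end{abstract}

\section{Introduction}

Let $S=\bigoplus_kS^k=\mathbb{C}[X_0,\ldots,X_n]$, and let $\mathcal{U}\subset S^d$ be the set of forms $f$ whose zero locus $X_f\subset\mathbb{P}^n$ is a smooth hypersurface. By the generic Torelli theorem for the pair $(d,n)$ we mean the following assertion.

\medskip
{\it If $f$ lies outside a suitable countable union of proper Zariski closed subsets of $\mathcal{U}$, then for every $g\in\mathcal{U}$, the existence of an isomorphism of Hodge structures
\begin{equation}\label{eqhodge}
H^{n-1}(X_g,\mathbb{Q})_{\rm prim}\cong H^{n-1}(X_f,\mathbb{Q})_{\rm prim}
\end{equation}
implies that $X_f$ and $X_g$ are projectively equivalent.}
\medskip

The isomorphism (\ref{eqhodge}) need not respect lattices or polarizations. For $d,n\geq3$, Donagi \cite{donagi} established generic Torelli apart from cubic surfaces and three series: $d$ dividing $n+1$, quartics in $\mathbb{P}^{4m+1}$, and sextics in $\mathbb{P}^{6m+2}$. The sextics were settled by Cox and Green \cite{coxgreen}. Voisin treated quintic threefolds in \cite{quintic}. In \cite[Theorem 0.7]{voisin}, from which we take the formulation above, she treated the first series for large $d$ and the second for large $m$. Lin and Zhang \cite{linzhang} have since obtained the second series for all $m\geq1$. Our purpose is to give a simple proof of Voisin's theorem, in the following effective form.

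\begin{theo}\label{theomain}
The generic Torelli theorem is true in the following cases.

(1) $n+1\geq d\geq 28$, or else $d\geq8$ and $n\geq 2d^3$. This includes all pairs for which $d\geq28$ divides $n+1$.

(2) $d=4$ and $n=4m+1$ with $m\geq4$.
\end{theo}

\begin{rema}{\rm
Since this contains \cite[Theorem 0.7]{voisin}, it can be combined with \cite{donagi} and \cite{coxgreen} just as in \cite[Corollary 0.8]{voisin}. That combination bounds the degree of a possible exception. It does not bound its dimension, and the small degrees dividing $n+1$ are listed as open in \cite{linzhang}. For $d,n\geq3$, what remains after Theorem \ref{theomain} is a finite set of pairs, together with the degrees $d\leq7$ dividing $n+1$, about which we claim nothing.}
\end{rema}

Let $J_f\subset S$ be the ideal generated by the partial derivatives of $f$, and put $R_f=S/J_f$. We need two classical facts about this ring, the first due to Macaulay and the second to Griffiths \cite{gri} and Carlson--Griffiths \cite{cagri}. Both are proved in \cite[Chapter 6]{book}.

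\begin{theo}\label{theoclassical}
Let $f\in\mathcal{U}$ and $N=(n+1)(d-2)$.

(i) The dimension of $R_f^k$ does not depend on $f$, and is zero for $k>N$. If $k,l\geq0$ and $k+l\leq N$, no nonzero element of $R_f^k$ annihilates $R_f^l$.

(ii) Residues give isomorphisms $R_f^{(q+1)d-n-1}\cong H^{n-1-q,q}(X_f)_{\rm prim}$. They identify the infinitesimal variation of Hodge structure in the direction $\dot f\in S^d$ with multiplication by $\dot f$, up to nonzero constants depending only on $q$ and $n$.
\end{theo}

From now on $(d,n)$ is as in Theorem \ref{theomain}. As $n+1\geq d$, the sum of the primitive Hodge components is
$$M_f=\bigoplus_{k\equiv -n-1\ ({\rm mod}\ d)}R_f^k .$$
Theorem \ref{theomain} will be deduced from the following algebraic statement.

\begin{theo}\label{theovar}
There is a nonempty Zariski open set $\mathcal{U}^0\subset\mathcal{U}$ with the following property. Let $f\in\mathcal{U}^0$ and $g\in\mathcal{U}$. Suppose that $\phi:R_g^d\to R_f^d$ and $\psi:M_g\to M_f$ are linear isomorphisms, that $\psi$ preserves degrees, and that
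\begin{equation}\label{eqivhs}
\psi(uv)=\phi(u)\psi(v)\qquad\text{for all }u\in R_g^d,\ v\in M_g .
\end{equation}
Then $X_f$ and $X_g$ are projectively equivalent.
\end{theo}

For large $d$ dividing $n+1$, this first order statement was left open in \cite{voisin}. The proof given there follows the variation of Hodge structure to higher order along the Schiffer variations $f+tx^d$, and characterizes them by degenerating to hypersurfaces singular along a threefold or a fourfold.

Our argument stays among smooth hypersurfaces. Consider the matrix with entries $\phi(X_iP)$, where $0\leq i\leq n$ and $P\in R_g^{d-1}$. Its $2\times2$ minors vanish in $R_f$. If they vanished in $S$, we could factor the matrix and read off the linear forms corresponding to the $X_i$. Now let $H\subset S^d$ be spanned by the monomials whose exponents are all less than $\lfloor d/2\rfloor$. The span of $H\cdot H$ meets $J_f$ trivially for the Fermat polynomial, hence for general $f$. On the other hand, $H$ contains nearly all monomials of degree $d$. So the columns with entries in $H$ form a large subspace, and on it the minors do vanish in $S$. This turns out to be enough.

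The use of $H$ is the new point. The general strategy is Donagi's, and recognizing the polynomial ring from quadratic relations goes back to \cite{donagi} and \cite{coxgreen}. Testing open conditions on the Fermat polynomial is standard. The subspaces $xR^{d-1}_f$ are studied in \cite[Section 1]{voisin}, and common factors of large linear systems are controlled by a dimension count in \cite[Section 4]{voisin}. In degree $4$, Lin and Zhang \cite{linzhang} show that a general quartic creates no new relation of rank $\leq3$ among quadrics. We use a variant of that idea, for which a rough count suffices because $m\geq4$.

Section \ref{secprelim} reduces Theorem \ref{theomain} to Theorem \ref{theovar} and proves two lemmas common to both cases. Case (2) is treated in Section \ref{secfour} and case (1) in Section \ref{seclarge}. We write $s_k=\dim S^k=\binom{n+k}{n}$ throughout. Leading monomials refer to the lexicographic order with $X_0>\dots>X_n$.

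\section{Jacobian rings and the Torelli theorem}\label{secprelim}

\subsection{Reduction to Theorem \ref{theovar}}

This step is known (see \cite{donagi}, \cite{cdt} and \cite[Section 1.1]{voisin}), and we include a proof. It relies on the theorem of Cattani, Deligne and Kaplan \cite[Theorem 1.1]{cdk}: for a polarized integral variation of Hodge structure of even weight on a smooth variety $T$, the pairs $(t,\alpha)$, where $\alpha$ is an integral Hodge class at $t$ with self-intersection at most a given constant, form an algebraic variety which is finite over $T$.

We apply it on $\mathcal{U}\times\mathcal{U}$ to the variation with fibre
$${\rm Hom}\,(H^{n-1}(X_g,\mathbb{Z})_{\rm prim},H^{n-1}(X_f,\mathbb{Z})_{\rm prim}).$$
Any isomorphism (\ref{eqhodge}) has a nonzero multiple $\alpha$ which is integral. After stratifying, the triples $(f,g,\alpha)$ so obtained form countably many smooth varieties $Z$, along each of which $\alpha$ is flat. By generic smoothness, the critical values of the map $Z\to\mathcal{U}$, $(f,g,\alpha)\mapsto f$, lie in a proper Zariski closed subset. Take $f\in\mathcal{U}^0$ outside all these subsets, and let $(f,g,\alpha)$ be a point of some $Z$.

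By Theorem \ref{theoclassical} (ii), $\alpha$ induces a graded isomorphism $\psi:M_g\to M_f$. Since $\alpha$ is flat and respects the Hodge filtrations along $Z$, every tangent vector to $Z$, with image $(\dot f,\dot g)\in S^d\times S^d$, satisfies
$$\psi(\dot g\,v)=\dot f\,\psi(v)\qquad\text{for all }v\in M_g .$$
Every $\dot f\in S^d$ occurs, because $f$ is not a critical value. By Theorem \ref{theoclassical} (i), multiplication embeds $R_f^d$ in ${\rm End}\,M_f$ and $R_g^d$ in ${\rm End}\,M_g$. We have just shown that $\psi^{-1}R_f^d\,\psi\subset R_g^d$, and these spaces have the same dimension. Hence $\phi(u)=\psi u\psi^{-1}$ defines an isomorphism $R_g^d\to R_f^d$ satisfying (\ref{eqivhs}). Thus Theorem \ref{theovar} implies Theorem \ref{theomain}.

\subsection{Recovering the coordinates and the equation}

The first lemma will produce a change of coordinates.

\begin{lemm}\label{lerankone}
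Let $e\geq2$ and let $V$ be a vector space of dimension $>s_{e-2}$. Let $a_0,\ldots,a_n:V\to S^e$ be linearly independent linear maps with $\bigcap_i{\rm Ker}\,a_i=0$, such that
$$a_i(P)a_j(Q)=a_j(P)a_i(Q)\quad\text{in }S$$
for all $i,j$ and all $P,Q\in V$. Then there are a basis $Y_0,\ldots,Y_n$ of $S^1$ and an injective linear map $\beta:V\to S^{e-1}$ such that $a_i(P)=Y_i\,\beta(P)$.
\end{lemm}

\begin{proof}
Fix $Q\neq0$ and divide the $a_i(Q)$ by their greatest common divisor. This gives forms $Y_i$ of the same degree $l$, without common factor, such that $a_i(P)Y_j=a_j(P)Y_i$. Hence $a_i(P)=Y_i\beta(P)$ for a rational function $\beta(P)$. Its denominator divides every $Y_i$, so $\beta(P)\in S^{e-l}$. The map $\beta$ is linear and injective, so $s_{e-l}>s_{e-2}$ and $l\leq1$. The $Y_i$ are linearly independent because the $a_i$ are. Therefore $l=1$, and the $Y_i$ form a basis of $S^1$.
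\end{proof}

The second is the graded form of the Mather--Yau theorem (\cite{mayau}, \cite[Proposition 1.1]{donagi}). We recall the usual proof.

\begin{lemm}\label{lemy}
Let $f,g\in\mathcal{U}$. If $\gamma(J_g^d)\subset J_f^d$ for some $\gamma\in{\rm GL}(S^1)$, then $X_f$ and $X_g$ are projectively equivalent.
\end{lemm}

\begin{proof}
Replacing $g$ by $\gamma(g)$, we may assume that $J_g^d\subset J_f^d$. Only finitely many points of the complex line through $f$ and $g$ lie outside $\mathcal{U}$, so this line contains a smooth path $f_t\in\mathcal{U}$ from $f$ to $g$. We have $J_{f_t}^d\subset J_f^d$, with equality for dimension reasons. By Euler's formula $g-f\in J_f^d$, so $\dot f_t\in J_{f_t}^d=\mathfrak{gl}(S^1)\cdot f_t$. As these spaces have constant dimension, $\dot f_t=\xi_tf_t$ with $\xi_t\in\mathfrak{gl}(S^1)$ smooth in $t$. The solution of $\dot\gamma_t=\xi_t\gamma_t$, $\gamma_0={\rm Id}$, then satisfies $f_t=\gamma_t(f)$.
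\end{proof}

\section{The quartic case}\label{secfour}

Let $d=4$ and $n=4m+1\geq17$. The set $\mathcal{U}^0$ is provided by the next lemma.

\begin{lemm}\label{lequartic}
For $f$ in a nonempty Zariski open set $\mathcal{U}^0\subset\mathcal{U}$, the space $J_f^4$ contains no nonzero form $ab-a'b'$ with $a,b,a',b'\in S^2$.
\end{lemm}

\begin{proof}
A nonzero $\xi\in\mathfrak{gl}(S^1)$, acting as a derivation, has rank at least $s_3$ on $S^4$. This is clear if $\xi$ is scalar. Otherwise, choose coordinates with $\xi(X_n)=X_0$. For each of the $s_3$ quartic monomials $w$ divisible by $X_n$, the leading monomial of $\xi(w)$ is $wX_0/X_n$, so these $\xi(w)$ are independent.

Consequently the tuples $(f,\xi,a,b,a',b')$ with $\xi\neq0$ and $\xi f=ab-a'b'$ form a variety of dimension at most $(s_4-s_3)+(n+1)^2+4s_2$. This is less than $s_4$, since
$$s_3-(n+1)^2-4s_2=\tfrac16(n+1)(n^2-13n-24)>0 .$$
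So this variety does not dominate $\mathcal{U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theovar} in case (2)]
Here $M_f=R_f^2\oplus R_f^6\oplus\cdots$ and $R_f^2=R_g^2=S^2$, so $\psi$ restricts to an automorphism of $S^2$. For $a,b,a'\in S^2$, the element $\phi(ab)\psi(a')=\psi(aba')$ is symmetric in $a,b,a'$. Hence $\phi(ab)\psi(a')\psi(b')\in R_f^8$ is symmetric in all four quadrics. If $\sum_ra_rb_r\in J_g^4$, it follows that
$$\phi(a'b')\sum_r\psi(a_r)\psi(b_r)=\phi\Big(\sum_ra_rb_r\Big)\psi(a')\psi(b')=0\quad\text{in }R_f^8 .$$
The $\phi(a'b')$ span $R_f^4$, so Theorem \ref{theoclassical} (i) gives
\begin{equation}\label{eqquartic}
\sum_ra_rb_r\in J_g^4\ \Longrightarrow\ \sum_r\psi(a_r)\psi(b_r)\in J_f^4 .
\end{equation}
In particular, for $P,Q\in S^1$, the form $\psi(X_iP)\psi(X_jQ)-\psi(X_jP)\psi(X_iQ)$ lies in $J_f^4$. By Lemma \ref{lequartic} it is zero. We can thus apply Lemma \ref{lerankone}, with $e=2$ and $V=S^1$, to the maps $P\mapsto\psi(X_iP)$, and we get $\psi(X_iX_j)=Y_i\beta(X_j)$. By symmetry $\beta(X_j)/Y_j$ does not depend on $j$, so it is a nonzero constant $\mu$. Therefore $\psi=\mu\gamma$ on $S^2$, where $\gamma(X_i)=Y_i$. Now (\ref{eqquartic}) says that $\gamma(J_g^4)\subset J_f^4$, and Lemma \ref{lemy} applies.
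\end{proof}

\section{Proof of Theorem \ref{theovar} in large degree}\label{seclarge}

Let $(d,n)$ be as in case (1), and set
$$h=\lfloor d/2\rfloor,\qquad c=(n+1)\,s_{d-h}.$$
The numerical assumptions are there to ensure that
\begin{equation}\label{eqnum}
s_{d-1}-s_{d-2}\geq(n+2)\,c .
\end{equation}
To check this, put $\lambda=1+\frac{n}{d-1}\geq2$. For $1\leq k\leq d-1$ we have $s_k/s_{k-1}=1+\frac nk\geq\lambda$. Hence
$$s_{d-1}-s_{d-2}\geq\tfrac12s_{d-1}\geq\tfrac12\lambda^{h-1}s_{d-h},\qquad (n+2)\,c\leq\lambda^2(d-1)^2s_{d-h},$$
and it is enough that $\lambda^{h-3}\geq2(d-1)^2$. If $d\geq28$, then $h\geq14$ and $2^{h-3}\geq8h^2\geq2(d-1)^2$. If $d\geq8$ and $n\geq2d^3$, then $h\geq4$ and $\lambda\geq2(d-1)^2$.

\subsection{Specialization to the Fermat polynomial}

Let $H\subset S^d$ be spanned by the monomials divisible by none of the $X_i^h$. Its codimension is at most $c$. Denote by $H\cdot H\subset S^{2d}$ the span of the products of two elements of $H$.

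\begin{lemm}\label{lefermat}
For $f$ in a nonempty Zariski open set $\mathcal{U}^0\subset\mathcal{U}$, the following hold.

(a) $(H\cdot H)\cap J_f^{2d}=0$.

(b) If $z\in R_f^{d+1}$ is annihilated by a subspace of $S^{d-1}$ of dimension $\geq s_{d-2}+c$, then $z=0$.
\end{lemm}

\begin{proof}
The spaces $R_f^k$ form vector bundles on $\mathcal{U}$, so (a) is an open condition. So is (b), because the pairs $(f,[z])$ violating it form a closed subset of the projective bundle with fibres $\mathbb{P}(R_f^{d+1})$. It thus suffices to consider $f=\sum_iX_i^d$, for which $J_f=(X_0^{d-1},\ldots,X_n^{d-1})$.

The space $H\cdot H$ is spanned by monomials with exponents at most $2h-2\leq d-2$. This proves (a).

For (b), write a nonzero $z$ as a combination of monomials outside $J_f$, and let $\prod_iX_i^{\nu_i}$ be its leading monomial. The largest $\nu_i$ is at most $d-2$. As $\sum_i\nu_i=d+1$, the other $n$ exponents are at most $\lfloor(d+1)/2\rfloor=d-h$. Suppose that $0\neq Q\in S^{d-1}$ and $zQ\in J_f$. Since $J_f$ is a monomial ideal, it contains the leading monomial of $zQ$. So the leading monomial of $Q$ is divisible by some $X_i^{d-1-\nu_i}$. The number of such monomials of degree $d-1$ is at most
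$$\sum_is_{\nu_i}\leq s_{d-2}+n\,s_{d-h}<s_{d-2}+c .$$
This proves (b), as the dimension of a space of forms is the number of its leading monomials.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{theovar} in case (1)]
Let $a_r,b_r\in R_g^d$. Applying (\ref{eqivhs}) twice gives $\psi(\sum_ra_rb_rv)=\sum_r\phi(a_r)\phi(b_r)\psi(v)$ for all $v\in M_g$. Now $M_f$ contains some $R_f^k$ with $0\leq k<d$, and $3d\leq N$. Theorem \ref{theoclassical} (i) therefore shows that
\begin{equation}\label{eqrel}
\sum_ra_rb_r=0\ \text{ in }R_g^{2d}\ \Longrightarrow\ \sum_r\phi(a_r)\phi(b_r)=0\ \text{ in }R_f^{2d}.
\end{equation}
In particular, for all $P,Q\in R_g^{d-1}$,
\begin{equation}\label{eqminors}
\phi(X_iP)\,\phi(X_jQ)=\phi(X_jP)\,\phi(X_iQ)\quad\text{in }R_f^{2d}.
\end{equation}

\medskip\noindent
{\it Step 1: factoring most of the columns.}
If $a\in H\cap J_f$, then $a^2=0$ by Lemma \ref{lefermat} (a). So $H$ maps isomorphically onto a subspace $\overline H\subset R_f^d$, whose codimension is at most $c-1$ since $J_f^d\neq0$. Let
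$$V=\{P\in R_g^{d-1}:\ \phi(X_iP)\in\overline H\ \text{ for }i=0,\ldots,n\}.$$
Using (\ref{eqnum}), we find
\begin{equation}\label{eqdimV}
\dim V\geq s_{d-1}-(n+1)-(n+1)(c-1)\geq s_{d-2}+c .
\end{equation}
For $P\in V$, let $a_i(P)\in H$ be the polynomial representing $\phi(X_iP)$. We check the hypotheses of Lemma \ref{lerankone}, with $e=d$.

The form $a_i(P)a_j(Q)-a_j(P)a_i(Q)$ lies in $H\cdot H$, and it lies in $J_f$ by (\ref{eqminors}). So it is zero. If all $a_i(P)$ vanish, then $X_iP=0$ in $R_g$ for all $i$, and $P=0$ by Theorem \ref{theoclassical} (i). Finally, a nontrivial linear relation among the $a_i$ would give a nonzero $x\in S^1$ with $xV=0$ in $R_g^d$. Multiplication by $x$ is injective in $S$, so we would have $\dim V\leq\dim J_g^d\leq(n+1)^2\leq c$, contradicting (\ref{eqdimV}).

We obtain a basis $Y_0,\ldots,Y_n$ of $S^1$ and a linear injection $\beta:V\to S^{d-1}$ such that
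\begin{equation}\label{eqfactor}
\phi(X_iP)=Y_i\,\beta(P)\quad\text{in }R_f^d,\qquad\text{for all }P\in V .
\end{equation}

\medskip\noindent
{\it Step 2: passing to all columns.}
Let $Q\in R_g^{d-1}$ be arbitrary, and put $z=Y_i\phi(X_jQ)-Y_j\phi(X_iQ)\in R_f^{d+1}$. By (\ref{eqminors}) and (\ref{eqfactor}), $z$ is annihilated by $\beta(V)$. By (\ref{eqdimV}) and Lemma \ref{lefermat} (b), $z=0$. Thus
\begin{equation}\label{eqexchange}
Y_i\,\phi(X_jQ)=Y_j\,\phi(X_iQ)\qquad\text{for all }Q\in R_g^{d-1}.
\end{equation}

\medskip\noindent
{\it Step 3: comparing the Jacobian ideals.}
Define $\gamma\in{\rm GL}(S^1)$ by $\gamma(X_i)=Y_i$. By (\ref{eqexchange}), the product $Y_{i_1}\cdots Y_{i_d}\,\phi(X_{j_1}\cdots X_{j_d})$ is unchanged when $i_r$ and $j_r$ are exchanged. Making this exchange for $r=1,\ldots,d$ and extending bilinearly, we get
\begin{equation}\label{eqsym}
\gamma(a)\,\phi(b)=\gamma(b)\,\phi(a)\quad\text{in }R_f^{2d},\qquad\text{for all }a,b\in S^d .
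\end{equation}
If $a\in J_g^d$, the right hand side vanishes. Then $\gamma(a)$ annihilates $R_f^d$, so $\gamma(a)\in J_f^d$ by Theorem \ref{theoclassical} (i). Hence $\gamma(J_g^d)\subset J_f^d$, and Lemma \ref{lemy} applies.
\end{proof}

Theorems \ref{theovar} and \ref{theomain} are now proved. We add a complement, not needed for them, which shows that $\phi$ preserves the first order Schiffer variations, that is, the classes of the powers $x^d$ with $x\in S^1$. This recovers the second formulation of Voisin's result \cite[Theorem 0.11]{voisin}.

\begin{prop}
In case (1) of Theorem \ref{theovar}, the isomorphism $\phi$ is induced by an element of ${\rm GL}(S^1)$.
\end{prop}

\begin{proof}
Replacing $g$ by $\gamma(g)$, we may assume that $\gamma={\rm Id}$, so that $R_g^d=R_f^d$. It suffices to show that $\phi$ is scalar. The space $H'=\overline H\cap\phi^{-1}(\overline H)$ has codimension at most $2c$ in $R_f^d$, and dimension at least $2(s_d-c)-s_d=s_d-2c$. This exceeds $s_{d-1}$ by (\ref{eqnum}), because $s_d-s_{d-1}\geq s_{d-1}-s_{d-2}$.

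For $a,b\in H'$, represent $a,b,\phi(a),\phi(b)$ by elements of $H$. By (\ref{eqsym}) and Lemma \ref{lefermat} (a), we have $a\phi(b)=b\phi(a)$ in $S$. So $\phi(a)/a$ is a rational function of degree $0$ which does not depend on the nonzero element $a\in H'$. Its denominator divides every such $a$, and $\dim H'>s_{d-1}$, so it is a constant $\mu$.

For any $b\in R_f^d$, equation (\ref{eqsym}) now shows that $w=\phi(b)-\mu b$ annihilates $H'$. Hence $X_iw$ is annihilated by the space $\{Q\in S^{d-1}:X_iQ\in H'\}$, whose dimension is at least $s_{d-1}-2c\geq s_{d-2}+c$. Lemma \ref{lefermat} (b) gives $X_iw=0$ for all $i$, and $w=0$ by Theorem \ref{theoclassical} (i).
\end{proof}

\end{document}
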